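\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}

\title[Sums of two coprime cubes in four ways]{Infinitely many integers are
sums of two coprime positive cubes in four ways}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that infinitely many integers can be written in four ways as a sum
of two coprime positive cubes. We also prove that infinitely many squarefree
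integers are sums of two positive cubes in three ways. The starting point is
a polynomial identity with four representations of degree ten, not all
positive. They lie on two chords which meet on the cubic. Moving the chords
with their slopes fixed gives a curve of genus one, along which we change the
signs and keep the coprimality. The same curve shows that $xy(x+y)=m$ has at
least twenty-four primitive solutions for infinitely many $m$. This raises the
lower bound for the constant in Stewart's conjecture on Thue equations from
eighteen to twenty-four. A related construction gives infinitely many triples
of equal differences of fourth powers.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We show that there are infinitely many integers $m$ for which
\begin{equation}\label{eq:main}
 x^3+y^3=m,\qquad x>y>0,\qquad \gcd(x,y)=1
\end{equation}
has at least four solutions in integers.

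If the last condition is dropped, the number of solutions is unbounded: one
takes many rational points on one cubic and clears their denominators
\cite{Mahler}. The resulting solutions have large common factors; see
\cite[Section~3]{EGS}. The coprime problem is of a different nature.
Silverman \cite{Silverman} bounded the number of solutions for cubefree $m$
exponentially in the rank of the curve $x^3+y^3=m$. Whether \eqref{eq:main}
can have $N$ solutions for every $N$ is asked in \cite[Section~5.2]{ST}.
Vojta found the example $15170835645$ with three solutions in 1983, and
Gascoigne and Moore found the example $1801049058342701083$ with four in
2003; see \cite{ST,OEIS}. These and the later examples come from finite
searches. We know of no earlier proof that there are infinitely many such
integers, either for $N=4$ or for $N=3$.

The behaviour for large $m$ is the subject of a conjecture of Stewart
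\cite[Section~6]{Stewart}. It asserts that there is an absolute constant
$c_0$ with the following property: if $F$ is an integral binary form of degree
at least three with nonzero discriminant, then $F(x,y)=m$ has at most $c_0$
coprime solutions once $m$ is large in terms of $F$. Stewart showed that such
a constant must be at least eighteen.

Our construction has two steps. We first give four pairs of polynomials with
the same sum of cubes. This sum splits into factors of degree at most four, so
it takes many squarefree values, and at such a value all four pairs are
coprime. Three of the pairs can be made positive in this way.

To make all four positive, we leave the polynomial family. Its four points lie
two by two on chords of the cubic, and the two chords have the same third
point. The configurations of this kind with two prescribed slopes form a curve
of genus one. On this curve the common factors of the four pairs can differ
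only at finitely many primes. Translating by a highly divisible point preserves
coprimality at those primes, while the translates are dense in a real
component. That component passes through the positive region.

\begin{Thm}\label{thm:main}
The following assertions hold.
\begin{enumerate}
\item For infinitely many integers $m$, the system \eqref{eq:main} has at
least four solutions.
\item Let $\varepsilon>0$ and let $Z$ be sufficiently large. At least
$Z^{1/15-\varepsilon}$ squarefree positive integers $m\le Z$ are sums of two
integer cubes in four ways, with both cubes positive in three of these ways.
\end{enumerate}
\end{Thm}

Thus every number of solutions of \eqref{eq:main} known to be attainable is
reached or exceeded infinitely often. We do not obtain five solutions, and we
do not show that the integers in (i) are cubefree. The question for arbitrary
$N$ remains open.

Changing the form gives two further results. Theorem~\ref{thm:stewart} shows
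that $c_0\ge24$. Theorem~\ref{thm:quartic} gives infinitely many
nonproportional solutions of $A_1^4-B_1^4=A_2^4-B_2^4=A_3^4-B_3^4$.

Two ingredients have precedents. The lines of one fixed slope give a conic
carrying three representations; triples of representations by quadratic forms
are studied by Reznick \cite{Reznick}. Taking the fiber product of two conics
to obtain a curve of genus one with additional points is a familiar device in
the search for elliptic curves of high rank \cite{Elkies}.

Section~\ref{sec:identity} contains the polynomial identity, its squarefree
values and its two chords. In Section~\ref{sec:curve} we define the curve of
genus one for an arbitrary cubic form and control the common factors on it.
Section~\ref{sec:positive} treats the rank and the signs and completes the
proof of Theorem~\ref{thm:main}. The other two forms are considered in
Section~\ref{sec:variation}.

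\subsection{Conventions}
A vector is \emph{primitive} if its entries are coprime integers.
Representations as a sum of two cubes are counted up to the order of the
summands. For a prime $p$, we write $\|\cdot\|_p$ for the largest $p$-adic
absolute value of the entries of a vector. We use Mazur's theorem
\cite{Mazur} in the following form: a rational torsion point of an elliptic
curve over $\QQ$ has order at most twelve.

\section{An identity of degree ten}\label{sec:identity}

\subsection{Four representations}
For a real number $c$, put $a=c^2/3$ and $b=a^2+a-1$, and define
\begin{equation}\label{eq:xy}
 x_c(t)=1+act^3+bt^6+ct^9,\qquad
 y_c(t)=-\bigl(ct+bt^4+act^7+t^{10}\bigr).
\end{equation}
We also use the polynomials
\[
 g_a=1-at^2+t^4,\qquad
 h_c=1-ct+(1+a)t^2-ct^3+t^4,\qquad
 G_a=1+(3a-a^3)t^6+t^{12}.
\]

\begin{Pro}\label{prop:identity}
With $a'=2-a$, one has
\begin{equation}\label{eq:identity}
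 x_c^3+y_c^3=(1-t^6)\,G_a\,G_{a'},\qquad G_{a'}=g_{a'}h_ch_{-c}.
\end{equation}
\end{Pro}
\begin{proof}
Separating the even and odd parts of $h_c$, we find
\begin{align*}
 (1-t^2)\,g_a\cdot\bigl(1+(1+a)t^2+t^4\bigr)&=1-bt^4+bt^6-t^{10},\\
 (1-t^2)\,g_a\cdot\bigl(-ct-ct^3\bigr)&=-ct+act^3-act^7+ct^9.
\end{align*}
Hence $x_c+y_c=(1-t^2)g_ah_c$. Let $\zeta$ be a primitive cube root of unity
and write $\mathrm N(f)=f(t)f(\zeta t)f(\zeta^2t)$. The exponents in $x_c$ are
$0$ modulo three and those in $y_c$ are $1$ modulo three. Therefore
$x_c^3+y_c^3=\mathrm N(x_c+y_c)$.

For every $z$ one has
\[
 \mathrm N(1-zt+t^2)=1-(z^3-3z)t^3+t^6.
\]
With $t^2$ in place of $t$ this gives $\mathrm N(g_a)=G_a$, and clearly
$\mathrm N(1-t^2)=1-t^6$. Next,
$h_c=(1-z_1t+t^2)(1-z_2t+t^2)$, where $z_1+z_2=c$ and $z_1z_2=a-1$. The two
numbers $z_i^3-3z_i$ have sum $c(c^2-3a)=0$ and product $(a-1)^2(a-4)$. Since
\[
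 2+(a-1)^2(a-4)=3a'-a'^3,
\]
we get $\mathrm N(h_c)=G_{a'}$. This proves the first identity. Finally,
\[
 h_ch_{-c}=1+a't^2+(a'^2-1)t^4+a't^6+t^8,
\]
and multiplication by $g_{a'}$ gives the second.
\end{proof}

The sum of cubes in \eqref{eq:identity} is unchanged by $c\mapsto-c$ and by
$a\mapsto2-a$. To use both symmetries over $\QQ$, fix integers $0<u_1<u_2$
and put
\begin{equation}\label{eq:parameters}
 k=6(u_1^2+u_2^2),\qquad c_i=\frac{6u_i}{\sqrt k},\qquad
 a_i=\frac{c_i^2}{3}=\frac{12u_i^2}{k},\qquad \kappa=a_1a_2.
\end{equation}
Then $a_1+a_2=2$ and $0<a_1<1<a_2<2$. The four vectors
\[
 V_i^\pm(t)=\bigl(x_{\pm c_i}(t),\,y_{\pm c_i}(t)\bigr),\qquad i=1,2,
\]
have the same sum of cubes $M(t)=(1-t^6)G_{a_1}G_{a_2}$.

\subsection{Squarefree values}
Under the substitution $t=\sqrt k\,r$, the expressions $t^2$, $a_it^2$ and
$c_it$ become $kr^2$, $12u_i^2r^2$ and $6u_ir$. The entries of $V_i^\pm$ and
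the polynomials $g_{a_i}$, $h_{\pm c_i}$ are polynomials in these expressions
with integer coefficients. Consequently the entries of
$s^{10}V_i^\pm(\sqrt k\,r/s)$ are forms in $\ZZ[s,r]$. Their common sum of
cubes is
\[
 \Phi(s,r)=s^{30}M(\sqrt k\,r/s).
\]
Call a real number $t$ \emph{admissible} if $t=\sqrt k\,r/s$ for integers
$r$ and $s>0$ with $\Phi(s,r)$ squarefree. In that case $r$ and $s$ are
coprime, and the four vectors $s^{10}V_i^\pm(t)$ are primitive.

We use the following theorem of Greaves \cite{Greaves}. Let $\Psi$ be an
integral binary form with nonzero discriminant and
$\Psi(1,0)\Psi(0,1)\ne0$. Suppose that its irreducible factors have degree at
most six, and that no square of a prime divides all its values. Then, as
$H\to\infty$, its value is squarefree at $\gg H^2$ integer points of
$[1,H]^2$.

\begin{Lem}\label{lem:squarefree}
Every nonempty open interval $I\subset\RR$ contains $\gg H^2$ admissible
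numbers $\sqrt k\,r/s$ with $|r|,s\le H$, for all large $H$.
\end{Lem}
\begin{proof}
The numbers $3a_i-a_i^3$ lie strictly between $-2$ and $2$. Their difference
is $(a_1-a_2)(\kappa-1)\ne0$. Thus $M$, viewed as a polynomial of degree five
in $t^6$, has five distinct nonzero roots, and $\Phi$ has nonzero
discriminant. By \eqref{eq:identity} and
$1-t^6=(1-t^2)(1+t^2+t^4)$, its irreducible factors have degree at most four.
Moreover, $\Phi(1,0)=1$.

Choose fractions $r_1/s_1$ and $r_2/s_2$ in $I/\sqrt k$ with positive
denominators, with $r_1s_2-r_2s_1=1$, and with $\Phi(s_j,r_j)\ne0$. The form
\[
 \Psi(\alpha,\beta)=\Phi(\alpha s_1+\beta s_2,\ \alpha r_1+\beta r_2)
\]
takes the same values as $\Phi$, so Greaves's theorem applies to it. Positive
$\alpha,\beta$ give fractions between $r_1/s_1$ and $r_2/s_2$.
\end{proof}

\subsection{The two chords}
\begin{Lem}\label{lem:chords}
Let $0<t<1$. For $i=1,2$, the line through $V_i^+(t)$ and $V_i^-(t)$ has
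direction
\begin{equation}\label{eq:directions}
 D_i=(-t^2\delta_i,\,1),\qquad \delta_i=\frac{a_i+t^6}{1+a_it^6}.
\end{equation}
Its third point of intersection with $x^3+y^3=M(t)$ is
\begin{equation}\label{eq:Q}
 Q(t)=\frac1{1+t^6}\Bigl(1+2\kappa t^6+(2-\kappa)t^{12},\
        -t^4\bigl(2-\kappa+2\kappa t^6+t^{12}\bigr)\Bigr).
\end{equation}
In particular, this point is the same for both lines.
\end{Lem}
\begin{proof}
Omit the index $i$ and put $U=t^6$. By \eqref{eq:xy},
$V^\pm=(\xi_0,\eta_0)\pm c(\xi_1,\eta_1)$, where
\[
 \xi_0=1+bU,\quad \eta_0=-t^4(b+U),\qquad
 \xi_1=t^3(a+U),\quad \eta_1=-t(1+aU).
\]
This gives \eqref{eq:directions}. Expansion yields
\[
 \xi_1^3+\eta_1^3=t^3(U^2-1)G_a\ne0,\qquad
 \xi_0\xi_1^2+\eta_0\eta_1^2=(1-a)U(1-U)G_a.
\]
The cubic polynomial $(\xi_0+\mu\xi_1)^3+(\eta_0+\mu\eta_1)^3-M$ in $\mu$
vanishes at $\pm c$. Its third root is therefore the sum of its roots,
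\[
 \mu=-3\,\frac{\xi_0\xi_1^2+\eta_0\eta_1^2}{\xi_1^3+\eta_1^3}
    =\frac{3(1-a)t^3}{1+U}.
\]
Substitute this value and use $\kappa=a(2-a)$, which gives
$1+b+3a(1-a)=2\kappa$ and $b+3(1-a)=2-\kappa$. The result is \eqref{eq:Q}.
\end{proof}

\section{The curve of two chords}\label{sec:curve}

\subsection{Equations}
Let $F$ be a binary cubic form over $\QQ$, and let $D_1,D_2\in\QQ^2$ be
linearly independent, with $F(D_i)\ne0$. For $Q=(x,y)$ write
\[
 F(Q+\mu D_i)-F(Q)=\mu\bigl(F(D_i)\mu^2+L_i(Q)\mu+C_i(Q)\bigr),
\]
where $L_i$ is a linear form and $C_i$ a quadratic form. Put
\[
 \Delta_i=L_i^2-4F(D_i)C_i=\alpha_ix^2+2\beta_ixy+\gamma_iy^2.
\]
Throughout this section we assume that $\Delta_1\Delta_2$ has four distinct
zeros on $\PP^1$. Then
\begin{equation}\label{eq:Gamma}
 \Gamma:\quad w_1^2=\Delta_1(x,y),\qquad w_2^2=\Delta_2(x,y)
\end{equation}
is a smooth curve of genus one in $\PP^3$. The entries of the four vectors
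\begin{equation}\label{eq:P}
 P_i^\pm=Q+\frac{-L_i(Q)\pm w_i}{2F(D_i)}\,D_i
\end{equation}
are linear forms in $(x,y,w_1,w_2)$, and $F(P_i^\pm)=F(Q)$ on $\Gamma$. These
vectors determine the point of $\Gamma$. Indeed, $Q$ is the intersection of
the two lines through $P_i^+$ with direction $D_i$, and $w_i$ is then read
from \eqref{eq:P}.

\begin{Lem}\label{lem:nobase}
None of the vectors $P_i^\pm$ vanishes at a point of $\Gamma(\CC)$.
\end{Lem}
\begin{proof}
If $P_i^\pm=0$, then $Q$ is a multiple of $D_i$ and $F(Q)=0$. As
$F(D_i)\ne0$, this forces $Q=0$. Equation~\eqref{eq:Gamma} then gives
$w_1=w_2=0$, which is impossible in $\PP^3$.
\end{proof}

To find points of infinite order we use a quotient of $\Gamma$. Put
\begin{gather*}
 d_i=\beta_i^2-\alpha_i\gamma_i,\qquad
 e=\alpha_1\gamma_2+\alpha_2\gamma_1-2\beta_1\beta_2,\\
 J=(\alpha_1x+\beta_1y)(\beta_2x+\gamma_2y)
   -(\alpha_2x+\beta_2y)(\beta_1x+\gamma_1y).
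\end{gather*}
The classical relation
$J^2=d_1\Delta_2^2+e\Delta_1\Delta_2+d_2\Delta_1^2$ between two binary
quadratics and their Jacobian gives a nonconstant morphism over $\QQ$,
\begin{equation}\label{eq:E}
 \varphi:\Gamma\longrightarrow E:\ Y^2=X(X^2+eX+d_1d_2),\qquad
 X=\frac{d_1w_2^2}{w_1^2},\quad Y=\frac{d_1w_2J}{w_1^3}.
\end{equation}
The cubic $E$ is smooth, because $d_1d_2\ne0$ and $e^2-4d_1d_2$ is the
resultant of $\Delta_1$ and $\Delta_2$.

\subsection{Common factors}
Call a point of $\Gamma(\QQ)$ \emph{primitive} if its coordinates can be
scaled so that all four vectors $P_i^\pm$ are primitive. This holds precisely
when, for every prime $p$, the four numbers $\|P_i^\pm\|_p$ are equal.

\begin{Pro}\label{prop:propagation}
Suppose that $E(\QQ)$ is infinite and that $R\in\Gamma(\QQ)$ is primitive.
Then the primitive points are dense in the connected component of
$\Gamma(\RR)$ containing $R$.
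\end{Pro}
\begin{proof}
Let $P$ be one of the four vectors. By Lemma~\ref{lem:nobase} and the
Nullstellensatz, a power of each coordinate lies in the ideal of
$\QQ[x,y,w_1,w_2]$ generated by the entries of $P$ and the equations
\eqref{eq:Gamma}. Let $S$ be the finite set of primes occurring in the
denominators of these relations or of \eqref{eq:P}. For $p\notin S$ we have
\[
 \|P_i^\pm\|_p=\|(x,y,w_1,w_2)\|_p
\]
at every point of $\Gamma(\QQ_p)$. So only the primes in $S$ impose a
condition.

Regard $\Gamma$ as an elliptic curve with origin $R$. By \eqref{eq:E} it is
isogenous to $E$ over $\QQ$, so it has a rational point $\sigma$ of infinite
order. For $p\in S$, Lemma~\ref{lem:nobase} shows that the ratios of the four
norms are locally constant on $\Gamma(\QQ_p)$. They equal one at $R$. Since
the group $\Gamma(\QQ_p)$ is profinite, they equal one on a subgroup of finite
index. Let $n$ be a positive even integer divisible by these indices for all
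$p\in S$. Every multiple of $n\sigma$ is then primitive.

The group $\Gamma(\RR)$ has at most two components, so $n\sigma$ lies in the
component of $R$. This component is a circle, in which the multiples of a
point of infinite order are dense.
\end{proof}

The hypothesis on the rank will be checked by specialization.

\begin{Lem}\label{lem:specialization}
Let $\mathcal E\to T$ be a smooth family of elliptic curves over a smooth
irreducible complex algebraic curve. Let $\sigma$ be a nonzero section which
vanishes at some point. Among the points $q\in T$ for which the pair
$(\mathcal E_q,\sigma(q))$ can be defined over $\QQ$, only finitely many make
$\sigma(q)$ a torsion point.
\end{Lem}
\begin{proof}
The kernel of multiplication by $n\ge1$ is finite \'etale over $T$. A section
of this kernel which meets the zero section is therefore zero. Hence
$n\sigma\ne0$, and $n\sigma$ has finitely many zeros. By Mazur's theorem it is
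enough to exclude these zeros for $n\le12$.
\end{proof}

\section{Four positive representations}\label{sec:positive}

Take $(u_1,u_2)=(7,8)$ in \eqref{eq:parameters}. Then $a_1=98/113$ and
$a_2=128/113$. The properties of this choice that we need are
\begin{equation}\label{eq:choice}
 3a_2<4a_1,\qquad 2\kappa\ne1.
\end{equation}
We apply Section~\ref{sec:curve} to $F=x^3+y^3$ and the directions
\eqref{eq:directions}, with $t>0$ small. In this case
\[
 F(D_i)=1-t^6\delta_i^3,\qquad
 L_i=3(t^4\delta_i^2x+y),\qquad
 C_i=3(y^2-t^2\delta_ix^2).
\]
Denote the resulting curves by $\Gamma_t$ and $E_t$.
Lemma~\ref{lem:chords} gives a point $R_t\in\Gamma_t$ with $Q=Q(t)$ and
$P_i^\pm=V_i^\pm(t)$. Its coordinates are rational functions of $t$ with real
coefficients. If $t$ is admissible, then $\Gamma_t$ is defined over $\QQ$ and
$R_t$ is a primitive point.

To pass to the limit $t=0$, make the real change of coordinates
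\begin{equation}\label{eq:rescale}
 y=t\eta,\qquad w_i=tz_i.
\end{equation}
Since $\delta_i=a_i+O(t^6)$, the equations of $\Gamma_t$ become
\begin{equation}\label{eq:rescaled}
\begin{split}
 z_i^2&=9(t^3\delta_i^2x+\eta)^2
        -12(1-t^6\delta_i^3)(\eta^2-\delta_ix^2)\\
      &=12a_ix^2+18a_i^2t^3x\eta-3\eta^2+O(t^6).
\end{split}
\end{equation}
At $t=0$ the two quadratic forms vanish at the four distinct points
$\eta/x=\pm2\sqrt{a_i}$. Also $\delta_1\ne\delta_2$ and $F(D_i)\ne0$ near
$t=0$. So the assumptions of Section~\ref{sec:curve} hold for all small
admissible $t>0$. By \eqref{eq:Q}, the point $R_t$ has
\begin{equation}\label{eq:Rt}
 x=1+O(t^6),\qquad \eta=-(2-\kappa)t^3+O(t^6),\qquad z_i^2=12a_i+O(t^6).
\end{equation}

\begin{Lem}\label{lem:rank}
For all sufficiently small admissible $t>0$, the group $E_t(\QQ)$ is infinite.
\end{Lem}
\begin{proof}
Form the cubic and the morphism \eqref{eq:E} from the quadratic forms
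\eqref{eq:rescaled}. For $t\ne0$ this only divides $X$ by $t^2$ and $Y$ by
$t^3$. The rescaled cubics form a smooth family near $t=0$, and
$\varphi(R_t)$ is a section of it. By \eqref{eq:rescaled} and \eqref{eq:Rt},
the value of $J$ at $R_t$ is
\begin{align*}
 J&=12a_1(9a_2^2t^3-3\eta)-12a_2(9a_1^2t^3-3\eta)+O(t^6)\\
  &=72(a_2-a_1)(2\kappa-1)t^3+O(t^6).
\end{align*}
The quantities $d_1,z_1,z_2$ have finite nonzero limits at $t=0$. By
\eqref{eq:choice}, the $Y$-coordinate of $\varphi(R_t)$ therefore vanishes at
$t=0$, but not identically. Thus $2\varphi(R_t)$ is a nonzero section
vanishing at $t=0$. Lemma~\ref{lem:specialization} shows that it has infinite
order for all but finitely many admissible $t$.
\end{proof}

\begin{Lem}\label{lem:real}
For all sufficiently small $t>0$, the component of $R_t$ in $\Gamma_t(\RR)$
contains an open arc with the following property. After scaling to $x=1$, the
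four vectors $P_i^\pm$ are distinct, and each has a positive second entry
which is smaller than its first entry.
\end{Lem}
\begin{proof}
Using \eqref{eq:choice}, fix $\eta_*<0$ with $3a_2<\eta_*^2<4a_1$. For $x=1$
and small $t$, both right-hand sides of \eqref{eq:rescaled} are positive on
the interval $|\eta|\le|\eta_*|$. Following continuous square roots, we can
therefore join $R_t$ in $\Gamma_t(\RR)$ to a point with $x=1$ and
$\eta=\eta_*$.

Consider \eqref{eq:P} at this point as $t\to0$. The first entry of each
$P_i^\pm$ tends to $1$. The four second entries, divided by $t$, tend in some
order to
\[
 \tfrac12\Bigl(-\eta_*\pm\sqrt{12a_i-3\eta_*^2}\Bigr),\qquad i=1,2.
\]
These four numbers are distinct, because the two square roots are nonzero and
different. They are positive because $\eta_*^2>3a_i$. The required conditions
thus hold at this point for small $t>0$, and they are open conditions.
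\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:squarefree} there is an admissible $t>0$ small enough for
Lemmas~\ref{lem:rank} and~\ref{lem:real}. The point $R_t$ is primitive, so
Proposition~\ref{prop:propagation} gives infinitely many primitive points on
the arc of Lemma~\ref{lem:real}. After scaling by a positive rational number,
each of them gives four solutions of \eqref{eq:main} with a common value of
$m$. Different points give different ordered quadruples, and each $m$ has only
finitely many positive representations. This proves (i).

For (ii), choose instead $u_1=1$ and $u_2$ large. As $u_2\to\infty$ we have
$c_1\to0$ and $c_2\to\sqrt6$. By \eqref{eq:xy},
\[
 V_1^\pm(\tfrac12)\longrightarrow\Bigl(\frac{63}{64},\frac{63}{1024}\Bigr),
 \qquad
 V_2^-(\tfrac12)\longrightarrow
 \Bigl(\frac{552-129\sqrt6}{512},\frac{528\sqrt6-321}{1024}\Bigr).
\]
All these entries are positive. We may therefore fix $u_2$ and an open
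interval $I$ on which $V_1^+$, $V_1^-$ and $V_2^-$ have positive entries. The
four polynomials $x_c+y_c=1-ct+\cdots$, with $c=\pm c_1,\pm c_2$, are
distinct. After shrinking $I$, the four representations are therefore distinct
throughout $I$.

Lemma~\ref{lem:squarefree} now gives $\gg H^2$ pairs $(s,r)$ for which
$m=\Phi(s,r)\ll H^{30}$ has the required properties. The forms $s^2-kr^2$ and
$s^4+ks^2r^2+k^2r^4$ are coprime and divide $\Phi$. Their values are divisors
of $m$, and they determine $(s,r)$ up to at most eight choices. By the divisor
bound, each $m$ arises from $m^{o(1)}$ pairs. Taking $H$ of order $Z^{1/30}$
proves (ii).
\end{proof}

\section{Variation of the form}\label{sec:variation}

\subsection{The constant in Stewart's conjecture}
The form $xy(x+y)$ is preserved by the group $\mathfrak S$ of order six which
permutes $x$, $y$ and $-x-y$. This group also preserves primitive vectors.

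\begin{Thm}\label{thm:stewart}
For infinitely many positive integers $m$, the equation $xy(x+y)=m$ has at
least twenty-four solutions in coprime integers. Hence $c_0\ge24$.
\end{Thm}
\begin{proof}
The form $F=xy(x+y)$ takes the value $30$ at $Q=(15/2,-8)$ and at the four
primitive vectors
\[
 (1,5),\quad(2,3),\qquad(5,-6),\quad(-5,2).
\]
The first two lie on the line through $Q$ with direction $D_1=(1,-2)$. The
last two lie on the line through $Q$ with direction $D_2=(5,-4)$. Here
$F(D_1)=2$, $F(D_2)=-20$, and
\[
 \Delta_1=16x^2+16xy+y^2,\qquad \Delta_2=256x^2+880xy+625y^2.
\]
We obtain $d_1=48$, $d_2=33600$ and $e=3216$, so $\Gamma$ is smooth. It has
the primitive point $R=(15/2:-8:2:40)$. Dividing $X$ by $16$ and $Y$ by $64$
turns $E$ and $\varphi(R)$ into
\[
 Y^2=X^3+201X^2+6300X,\qquad (X,Y)=(1200,\pm45000).
\]
Twice this point has $X$-coordinate
\[
 \Bigl(\frac{1200^2-6300}{2\cdot45000}\Bigr)^2=\Bigl(\frac{1593}{100}\Bigr)^2.
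\]
Nonzero rational torsion points on this model have integer coordinates, by the
Nagell--Lutz theorem \cite[Chapter~2]{ST}. So $E(\QQ)$ is infinite, and
Proposition~\ref{prop:propagation} gives infinitely many primitive points.

It remains to see that the twenty-four vectors $gP_i^\pm$, for
$g\in\mathfrak S$, are distinct at all but finitely many points. Since
$\Gamma$ is irreducible, it suffices to separate any two of them at one point.
At $R$, each of the pairs $\{P_1^+,P_1^-\}$ and $\{P_2^+,P_2^-\}$ has one
member in the orbit of $(1,5)$ and one in the orbit of $(2,3)$. These two
orbits are disjoint and have six elements each. Changing the sign of $w_2$
interchanges $P_2^+$ and $P_2^-$ and fixes $P_1^\pm$. Thus any two of the
twenty-four vectors differ either at $R$ or at this second point.

We may also discard the finitely many points with $F(Q)=0$, and change the sign
of all coordinates when $F(Q)<0$. For each $m>0$ the equation has finitely many
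solutions, since $x$ and $y$ divide $m$. So infinitely many values of $m$
occur.
\end{proof}

\subsection{Three equal differences of fourth powers}
Euler's parametric solution of $A^4+B^4=C^4+D^4$ gives infinitely many pairs of
equal differences of fourth powers; see \cite{Zajta} and \cite[D1]{Guy} for the
history. For triples we know only of isolated numerical examples. The argument
of Lemma~\ref{lem:specialization} gives an infinite family.

\begin{Lem}\label{lem:quartic}
Suppose that
\begin{equation}\label{eq:surface}
 y_1^2+y_2^2+y_3^2=3s^2+1,\qquad y_1y_2y_3=s^3+s.
\end{equation}
For $\{j,k,l\}=\{1,2,3\}$ put $A_j=(s+1)y_j-y_ky_l$ and
$B_j=(s-1)y_j-y_ky_l$. Then, with $f=s^3+s$,
\begin{equation}\label{eq:difference}
 A_j^4-B_j^4=8f\bigl(3sf-y_1^2y_2^2-y_1^2y_3^2-y_2^2y_3^2\bigr),
 \qquad j=1,2,3.
\end{equation}
\end{Lem}
\begin{proof}
Put $q=y_ky_l$ and $u=sy_j-q$. Then $A_j^4-B_j^4=8y_j(u^3+uy_j^2)$, and
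\[
 u^3+uy_j^2=fy_j^3-(3s^2+1)y_j^2q+3sy_jq^2-q^3.
\]
Since $y_jq=f$, multiplication by $y_j$ gives
$f\bigl(y_j^4-(3s^2+1)y_j^2+3sf-q^2\bigr)$. Now use the first equation of
\eqref{eq:surface}.
\end{proof}

\begin{Thm}\label{thm:quartic}
The system
\[
 A_1^4-B_1^4=A_2^4-B_2^4=A_3^4-B_3^4\ne0
\]
has infinitely many pairwise nonproportional integer solutions in which
$A_1^4,A_2^4,A_3^4$ are distinct.
\end{Thm}
\begin{proof}
For a parameter $\mu$ consider the rational function
\[
 \psi_\mu(W)=\frac{W(W^2-2\mu W+2\mu^2-2)}{W^2-\mu W+\mu^2+1}.
\]
Let $W_1,W_2,W_3$ be the roots of the monic cubic obtained by clearing the
denominator in $\psi_\mu(W)-4s$. Their sum is $2\mu+4s$, the sum of their
squares is $16s^2+8\mu s+4$, and the value of the cubic at $W=2s$ is
$-8(s^3+s)$. It follows that the numbers $y_j=W_j/2-s$ satisfy
\eqref{eq:surface}.

Suppose that $\psi_\mu$ has degree three and four distinct critical points.
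Removing the diagonal from $\psi_\mu(W_1)=\psi_\mu(W_2)$ leaves a curve
$\Lambda_\mu$ of bidegree $(2,2)$ in $\PP^1\times\PP^1$. It is smooth off the
diagonal, because a fiber of degree three cannot contain two critical points.
It is smooth on the diagonal because the critical points are simple. So it has
genus one. The supposition holds for $\mu=\sqrt2$: with $W=\sqrt2\,x$, the
critical points are the four distinct roots of
\[
 (x-1)(2x^3-2x^2+9x-3).
\]
It therefore holds for all but finitely many $\mu$.

Over the conic $\mu^2+\nu^2=2$, the family $\Lambda_\mu$ has the two sections
\[
 R=(\mu+\nu,\,\mu-\nu),\qquad R'=(\mu-\nu,\,\mu+\nu).
\]
They are distinct, and they meet at $(\mu,\nu)=(\sqrt2,0)$. Take $R'$ as origin
and apply Lemma~\ref{lem:specialization} to $R$. Since the conic has infinitely
many rational points, we can fix one with $\mu\nu(\mu^2-\nu^2)\ne0$ for which
$\Lambda_\mu(\QQ)$ is infinite. The quantities $s$, $W_3$, $A_j$ and $B_j$ are
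rational functions on $\Lambda_\mu$ defined over $\QQ$.

At $R$ one has $s=y_3=0$, $y_1^2+y_2^2=1$, $y_1y_2\ne0$ and $y_1^2\ne y_2^2$.
There $(A_1,A_2,A_3)=(y_1,y_2,-y_1y_2)$, so the three functions $A_j^4$ are
distinct. In \eqref{eq:difference} the last factor is nonzero at $R$, while $f$
is nonconstant and vanishes at $R$. Thus $(A_1^4-B_1^4)/A_1^4$ is a nonconstant
function, and it takes infinitely many values on $\Lambda_\mu(\QQ)$. We discard
finitely many points and clear denominators.
\end{proof}

\begin{Rem}
In Theorem~\ref{thm:quartic} the six integers can be taken without a common
factor. We make no assertion about the coprimality of the individual pairs
$(A_j,B_j)$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Elkies}
N.~D. Elkies, \emph{Three lectures on elliptic surfaces and curves of high
rank}, arXiv:0709.2908.

\bibitem{EGS}
J.-H. Evertse, K.~Gy\H{o}ry, and C.~L. Stewart, \emph{Mahler's work on
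Diophantine equations and subsequent developments}, arXiv:1806.00355.

\bibitem{Greaves}
G.~Greaves, \emph{Power-free values of binary forms}, Quart. J. Math. Oxford
(2) \textbf{43} (1992), 45--65.

\bibitem{Guy}
R.~K. Guy, \emph{Unsolved problems in number theory}, 3rd ed., Springer, 2004.

\bibitem{Mahler}
K.~Mahler, \emph{On the lattice points on curves of genus 1}, Proc. London
Math. Soc. (2) \textbf{39} (1935), 431--466.

\bibitem{Mazur}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES
\textbf{47} (1977), 33--186.

\bibitem{OEIS}
OEIS Foundation, \emph{The On-Line Encyclopedia of Integer Sequences},
entries A023050 and A080642.

\bibitem{Reznick}
B.~Reznick, \emph{Equal sums of two cubes of quadratic forms}, Int. J. Number
Theory \textbf{17} (2021), 761--786.

\bibitem{Silverman}
J.~H. Silverman, \emph{Integer points and the rank of Thue elliptic curves},
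Invent. Math. \textbf{66} (1982), 395--404.

\bibitem{ST}
J.~H. Silverman and J.~T. Tate, \emph{Rational points on elliptic curves},
2nd ed., Springer, 2015.

\bibitem{Stewart}
C.~L. Stewart, \emph{On the number of solutions of polynomial congruences and
Thue equations}, J. Amer. Math. Soc. \textbf{4} (1991), 793--835.

\bibitem{Zajta}
A.~J. Zajta, \emph{Solutions of the Diophantine equation
$A^4+B^4=C^4+D^4$}, Math. Comp. \textbf{41} (1983), 635--659.

\end{thebibliography}
\end{document}
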